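# Persuasion Through Two Mediators: A Continuum of Signals and an Uncomputable Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian persuasion when the sender's message passes through strategic mediators, each of whom may garble it. With at most one mediator, one signal per state is enough, and the sender's value solves a finite-dimensional program. Earlier work leaves open whether any such bound or program exists for two mediators. We show that neither does. With two states, a sender may earn 1 with a continuum of signals and 0 with countably many. If the first mediator tolerates a loss of $\varepsilon$, two-state games need $\Theta(\varepsilon^{-1/2})$ signals in the worst case. With three states and semialgebraic utilities, no algorithm can tell value 0 from value 1. Our constructions use a rationally inattentive consumer as the second mediator.

## 1 Introduction

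Information often changes hands before anyone acts on it. A fact-checker's ratings are summarized by a platform and then skimmed by a reader. A laboratory's findings are condensed by a manager and then by an executive's staff. Each intermediary can discard information, and each has interests of its own.

Arieli, Babichenko and Sandomirskiy (2022; ABS for short) and Mahzoon (2022) model such chains as Bayesian persuasion with mediators. Without mediators, a sender facing a state space $\Omega$ needs only $|\Omega|$ signals, and her value is a concavification (Kamenica and Gentzkow 2011). ABS extend both facts to one mediator. For longer chains they characterize the value by a recursion over infinite-dimensional sets, and they give a two-mediator example in which $|\Omega|$ signals are too few. This leaves three questions.

**(Q1)** Is there any bound on the number of signals in terms of the numbers of states and mediators? Do finitely many signals at least approximate the value?

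**(Q2)** How many signals are needed if incentives need only hold approximately?

**(Q3)** Can the value be computed, by a finite-dimensional program or otherwise?

We address them in the shortest unresolved chain: a *sender*, a *filter*, and a *consumer* who may ignore part of what the filter forwards. The consumer's attention acts as the second mediator.

We take the roles of filter and consumer from the content-filtering model of Ball et al. (2024). Their consumer is rationally inattentive (Sims 2003), and its behavior is governed by two threshold beliefs $q_L<q_H$. Each action falls short of the consumer's optimal value by a multiple of the Kullback–Leibler divergence to one threshold. Their key insight is that this attention disciplines an upstream player: a strategic attacker never pushes the consumer's belief into $(q_L,q_H)$. Our two-state construction has a similar feature. We pick the thresholds first and build the consumer around them, so that a filter that enters $(q_L,q_H)$ forfeits the consumer's attention to its other messages.

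Our answers are as follows.

**(A1)** There is no bound, even with two states and two mediators. The sender can be forced to reproduce *any* prescribed distribution on an interval of beliefs, or else earn nothing (Theorem 4.1). In particular, countably many signals may give no positive fraction of the value. With finitely many actions, she may need a number of signals linear in the number of actions (Corollary 4.2).

**(A2)** With two states and a filter that tolerates a loss of $\varepsilon$, the worst-case number of signals is $\Theta(\varepsilon^{-1/2})$ (Theorem 5.1).

**(A3)** With three states and two mediators, the value cannot be computed or even approximated (Theorem 6.1).

The practical lesson is that searching over coarse rating scales, which is harmless with one intermediary, can miss the entire value of persuasion with two.

The closest works are ABS and Mahzoon (2022). Both observe that a later mediator's garbling can deter an earlier one's, and we determine how much this deterrence can enforce. Mahzoon also shows that one signal per receiver action suffices, so Corollary 4.2 is tight up to a constant factor. Zapechelnyuk (2022) studies a single mediator. Infinitely many signals are known to be needed with two *receivers* (Arieli et al. 2021). When later players add information rather than remove it, finitely many beliefs suffice in finite games (Li and Norman 2021).

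The consumer of Ball et al. gathers new information, as in Matysková and Montes (2023). Ours selects from what it is sent, as in Lipnowski, Mathevet and Wei (2020, 2022) and Bloedel and Segal (2020). The thresholds reflect the local invariance of optimal posteriors (Caplin, Dean and Leahy 2022). We also use convex price functions (Dworczak and Martini 2019) and integrated distribution functions (Gentzkow and Kamenica 2016).

Appendix A contains the proofs.

## 2 Our model and preliminaries

We use the two-mediator game of ABS. A state is drawn from a finite set $\Omega$ with common prior $p$. Before it is drawn, the players publicly commit in the following order.

**1.** The **sender** chooses a signal about the state.

**2.** The **filter** chooses a garbling of the sender's signal.

**3.** The **consumer** chooses a garbling of the filter's signal, and later acts on the result.

**Strategies.** We identify a signal with its *policy*, the distribution $\mu$ of posterior beliefs that it induces. Any Borel distribution on $\Delta(\Omega)$ with mean $p$ is a policy. A policy *uses $k$ signals* if it is carried by at most $k$ beliefs.

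**Notation.** Let $\langle f,\mu\rangle=\int f\,d\mu$. We write $\nu\preceq\mu$ if $\nu$ is a garbling of $\mu$. By Blackwell's theorem (Blackwell 1953), this holds exactly when $\langle f,\nu\rangle\le\langle f,\mu\rangle$ for all continuous convex $f$. If $\Omega=\{0,1\}$, a belief is the probability $q$ of state 1, and $D(q\|a)$ is the Kullback–Leibler divergence between Bernoulli distributions.

**Utilities.** The sender, filter and consumer have continuous utilities $u,v,w$ of the consumer's final belief. In the terms of ABS, the consumer consists of a second mediator with utility $w$ and a receiver. Every continuous triple is an instance of their model: the receiver reports its belief under a quadratic scoring rule, and the other payoffs depend on the report.

A consumer has *Shannon costs* if it pays $\lambda$ times the mutual information between the state and the signal it keeps. Up to a constant, its utility is then $w=U+\lambda H$. Here $U(q)$ is its best expected action payoff and $H$ is entropy.

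**The sender's value.** As in ABS, play is subgame perfect, and a mediator garbles only if it strictly gains. Call $\mu$ *stable* if $\langle w,\nu\rangle\le\langle w,\mu\rangle$ for all $\nu\preceq\mu$. The consumer leaves stable policies intact, and whatever it chooses is stable. So the filter effectively chooses among stable garblings.

An *outcome of $\mu$* is a maximizer of $\langle v,\nu\rangle$ over stable $\nu\preceq\mu$. A policy is *implementable* if it is an outcome of itself. By transitivity every outcome is implementable, so the sender's value is
$$V=\sup\{\langle u,\mu\rangle:\ \mu\text{ is implementable}\}.$$

**Remark 2.1.** Our negative results extend to more mediators and more states. A mediator with constant utility never garbles, and a state can be split into copies that all utilities treat alike.

## 3 Consumer Attention

We first record when the consumer pays full attention. Parts (a)–(c) below are versions of the conditions in Lipnowski, Mathevet and Wei (2020) and ABS. Call beliefs $q,q'$ *compatible* if $w$ lies on or below its chord along the segment $[q,q']$.

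**Lemma 3.1.**

(a) *A policy $\mu$ is stable if some continuous convex function on the convex hull of $\operatorname{supp}\mu$ is at least $w$ there and equals $w$ on $\operatorname{supp}\mu$.*

(b) *Any two beliefs in the support of a stable policy are compatible.*

(c) *With two states, a policy whose support is pairwise compatible is stable.*

(d) *The stable policies form a weakly compact set. Every policy has an outcome.*

Part (b) gives the deterrent used throughout.

**Corollary 3.2.** *Suppose $w(q)=0$, $w(q')<0$, and $w$ vanishes at a point strictly between $q$ and $q'$. Then no stable policy has both $q$ and $q'$ in its support.*

To apply it, we write the consumer's utility in the divergence form of Ball et al. (2024, Appendix B). Given thresholds $q_L<q_H$, put $K=[0,q_L]\cup[q_H,1]$. For $r\in(q_H,1)$ and $L>0$, define
$$w(q)=-\min_{a\in K}D(q\|a)+L\,(q-r)^+ .\tag{1}$$
If a stable policy has a belief in $(q_L,q_H)$, then it has none in $[0,q_L)\cup(q_H,r]$. The last term of (1) lets such a belief coexist with beliefs well above $r$.

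**Remark 3.3.** Utility (1) arises from Shannon costs with $\lambda=2$. The consumer issues forecasts $a\in K$ and $a'\in[0,1]$, each paid by the logarithmic score. It may also take a bet that pays $L(\omega-r)$ in state $\omega$. Then $U=w-2H$. The optimal $a'$ is the consumer's belief, so $u$ and $v$ can be written as functions of its action.

## 4 Two States

Our first result shows that two mediators can demand an arbitrary signal structure.

**Theorem 4.1 (universality).** *Let $0<p<l<r<1$, and let $\tau$ be any probability measure on $I=(l,r)$. There are a constant $c>0$ and a two-state game with prior $p$, nonnegative Lipschitz $u$ and $v$, and a consumer with Shannon costs, such that:*

(a) ***Positive value.*** *$V=1$, and it is attained.*

(b) ***Forced signals.*** *If some outcome of $\mu$ gives the sender a positive payoff, then the restriction of $\mu$ to $I$ equals $c\tau$.*

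Taking $\tau$ uniform, every signal with countably many values earns exactly zero.

The idea is to make the filter compare an average with a maximum. Let $P_\mu(t)=\int(t-q)^+\,d\mu(q)$, and let $\mu^*$ be a target policy that contains a scaled copy of $\tau$. Put
$$R_\mu(t)=P_\mu(t)/P_{\mu^*}(t).$$
If the filter stays out of $(q_L,q_H)$, it earns at most the *average* of $R_\mu$ over $I$. If it enters $(q_L,q_H)$, it can earn the *maximum* of $R_\mu$, but the consumer then attends to none of the beliefs that the sender values. So the sender needs $R_\mu$ to be constant on $I$. Differentiating twice pins down $\mu$ there.

The construction also has a finite version.

**Corollary 4.2.** *For every $k$ there is a game with two states, two mediators and $O(k)$ receiver actions in which $V=1$, but every policy that uses fewer than $k$ signals earns $0$.*

## 5 A Tolerant Filter

Now suppose the filter does not pursue small gains. An *$\varepsilon$-outcome* of $\mu$ is a stable garbling of $\mu$ whose payoff to the filter is within $\varepsilon$ of the best one. The consumer still optimizes exactly.

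**Theorem 5.1 (the price of few signals).** *Consider two states.*

(a) ***Upper bound.*** *Let $u,v$ be $1$-Lipschitz and $\mu$ implementable. For every $k\ge1$, some policy $\nu$ uses $4k$ signals, is a $(2/k^2)$-outcome of itself, and satisfies $\langle u,\nu\rangle\ge\langle u,\mu\rangle-1/k$.*

(b) ***Lower bound.*** *Take the game of Theorem 4.1 with $\tau$ uniform. If a policy that uses $k$ signals has an $\varepsilon$-outcome with a positive sender payoff, then*
$$\varepsilon\ge\frac{c\,(r-l)}{24\,(k+1)^2}.$$

Thus $O(\varepsilon^{-1/2})$ signals recover the value up to $O(\sqrt\varepsilon)$, while $\Omega(\varepsilon^{-1/2})$ may be needed to earn anything. Rescaling makes the utilities in (b) 1-Lipschitz.

In Theorem 4.1 the filter is indifferent at the target policy, and passes it on by the convention of ABS. Some such tie is unavoidable for a gap between finite and infinite signals.

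**Proposition 5.2.** *With two states, suppose $\mu$ is its own unique outcome. Then policies with finitely many signals guarantee the sender payoffs arbitrarily close to $\langle u,\mu\rangle$.*

## 6 Three States

We turn to computation. The input consists of a rational prior and continuous semialgebraic utilities, whose graphs are described by polynomial inequalities with rational coefficients.

With one mediator, ABS (Theorem 3.2) express the value as a maximum over $|\Omega|$ beliefs and their weights, subject to one inequality for each mixture of these beliefs. This is a first-order formula over the reals, so the value can be computed exactly (Tarski 1951). A second mediator changes this.

**Theorem 6.1 (uncomputability).** *No algorithm, given a three-state game with two mediators and the promise that $V\in\{0,1\}$, decides whether $V=1$. This holds with $p$, $u$ and $w$ fixed, so that only the filter's utility varies.*

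The proof passes through linear inequalities on measures. Let $J=[1/3,2/3]$. Call a continuous $f:[0,1]\times J\to[-1,1]$ *admissible* if $x^2+f(x,s)$ is convex in $x$ for each $s$. Call it *solvable* if some probability measure $\tau$ on $[0,1]$ with mean $1/2$ satisfies
$$\int f(x,s)\,d\tau(x)\le0\qquad\text{for all }s\in J.$$

**Proposition 6.2.** *Each admissible $f$ yields a three-state game with $V=1$ if $f$ is solvable and $V=0$ otherwise. Only $v$ depends on $f$. If $f$ is semialgebraic, then so is the game, and it can be computed from $f$.*

**Proposition 6.3.** *Solvability of admissible semialgebraic functions is undecidable.*

In Proposition 6.2, the third state lets the filter choose which inequality to test. The filter mixes that state into its messages in proportion $s$. The consumer will not attend to two different proportions in $J$, so one inequality must be tested on all messages together. The sender profits only if every test is unprofitable. Here the consumer's cost is quadratic rather than entropic, which keeps it semialgebraic.

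## 7 Conclusions and Open Questions

The finite-dimensional theory of persuasion extends to one mediator and stops there. The second mediator need not be a separate party, since the consumer's own limited attention is enough.

Our uncomputability result uses three states, and we do not know whether the value is computable with two. Theorem 5.1 relaxes only the filter's incentives and assumes two states. The right rate for more states, or for a tolerant consumer, remains open. Finally, our utilities are tailored. It would be useful to find economic conditions under which coarse signals are again sufficient.

## Appendix A: Proofs

### From Section 3: Consumer Attention

We use an elementary *interpolation fact*. Let $f$ be continuous on a compact set $S\subset\mathbb R$ and satisfy the convexity inequality for every three points of $S$. Then its linear interpolation across the gaps of $S$ is continuous and convex, since it equals the lower convex envelope of $f|_S$.

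**Proof of Lemma 3.1.** (a) Call the function $\psi$. Any $\nu\preceq\mu$ is carried by the convex hull of $\operatorname{supp}\mu$. Jensen's inequality gives $\langle w,\nu\rangle\le\langle\psi,\nu\rangle\le\langle\psi,\mu\rangle=\langle w,\mu\rangle$.

(b) Suppose $w$ exceeds its chord at $\alpha q+(1-\alpha)q'$. Pool small masses, in the ratio $\alpha:(1-\alpha)$, from small balls around $q$ and $q'$. By continuity, this strictly benefits the consumer.

(c) By compatibility and the interpolation fact, the interpolation of $w$ from the support is convex. It is at least $w$ on each gap, because the gap's endpoints are compatible. Apply (a).

(d) Let $\mu$ be unstable. By merging nearby beliefs, a strictly profitable garbling can be taken to have finitely many messages. By approximation in $L^1(\mu)$, the message probabilities can be taken continuous in the input belief. The gain from this fixed garbling is weakly continuous in the policy, so the unstable policies form an open subset of the compact set of policies. The stable garblings of any policy therefore form a compact set. It contains $\delta_p$, so an outcome exists. ∎

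**Proof of Corollary 3.2.** The chord is negative strictly between $q$ and $q'$, so they are incompatible. ∎

### From Section 4: Two States

**The target policy.** Fix $q_H,b$ with $p<q_H<b<l$, and fix $\alpha\in(0,(1-r)/2)$. Let
$$\sigma=\alpha\delta_b+\alpha\tau+(1-2\alpha)\delta_1 .$$
Its mean $z^*$ exceeds $r$. Put
$$\kappa=p/z^*,\qquad \mu^*=(1-\kappa)\delta_0+\kappa\sigma,\qquad c=\kappa\alpha .$$
Write $P=P_{\mu^*}$. For $t\in[b,1]$ define
$$h_t(q)=\frac{(t-q)^+}{P(t)},\qquad A=\max_{t\in[b,1]}h_t,\qquad \varphi=\frac1{r-l}\int_l^r h_t\,dt .$$
These functions are nonnegative, convex and Lipschitz. Also $\langle h_t,\mu\rangle=R_\mu(t)$, which equals 1 for $\mu=\mu^*$.

We have $P(b)=(1-\kappa)b$, while $P(t)\ge(1-\kappa+c(l-b))\,t$ on $[l,r]$. Hence $h_b(0)>\max_{t\in[l,r]}h_t(0)$. By continuity we can fix $y_0\in(0,p)$ with
$$A(y_0)\ge h_t(0)\qquad\text{for all }t\in[l,r].\tag{2}$$

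**The utilities.** Choose $q_L\in(0,y_0)$ so small that $D(y_0\|q_L)>D(y_0\|q_H)$. The difference $D(q\|q_L)-D(q\|q_H)$ is affine in $q$ and negative at $q_L$. So it changes sign at some $\gamma\in(q_L,y_0)$.

Let $w$ be given by (1). On $[\gamma,q_H]$ it equals $-D(\cdot\|q_H)$, which is strictly concave and has slope zero at $q_H$. Thus $w$ is concave on $[\gamma,r]$. Its values there do not depend on $L$, so we may choose $L$ with
$$L\,(z^*-r)\ge w'(\gamma+).\tag{3}$$

Let $d(q)$ be the distance from $q$ to $[q_L,\gamma]\cup\{q_H\}$. Put
$$v=\min\{\varphi,\Lambda d\}\ \text{ on }K,\qquad v=\min\{A,\Lambda d\}\ \text{ on }(q_L,q_H).$$
Take $\Lambda$ so large that $v=\varphi$ on $\{0\}\cup[b,1]$ and $v=A$ on $[y_0,p]$. The function $v$ is nonnegative and Lipschitz.

Finally, let $u(q)$ be proportional to the distance from $q$ to $[0,1]\setminus I$, scaled so that $\langle u,\mu^*\rangle=1$.

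**Lemma A.1.** *The policy $\mu^*$ is implementable.*

*Proof.* It is stable by Lemma 3.1(a), applied to $L(q-r)^+$. Its support lies in $\{0\}\cup[b,1]$, so $\langle v,\mu^*\rangle=\langle\varphi,\mu^*\rangle=1$. Let $\nu\preceq\mu^*$ be stable.

If $\operatorname{supp}\nu\subseteq K$, then $\langle v,\nu\rangle\le\langle\varphi,\nu\rangle\le\langle\varphi,\mu^*\rangle=1$.

Otherwise, Corollary 3.2 gives $\operatorname{supp}\nu\subseteq[q_L,q_H]\cup(r,1]$. On this set $v$ vanishes outside $(\gamma,q_H)$, because $\varphi=0$ on $[r,1]$. By strict concavity and Lemma 3.1(b), the support has at most one point in $(\gamma,q_H)$. Hence $v\le h_t$ on the whole support for a single $t\in[b,1]$. So $\langle v,\nu\rangle\le\langle h_t,\nu\rangle\le\langle h_t,\mu^*\rangle=1$. ∎

For any policy $\mu$, let $\theta_\mu=\max\{1,\ \max_{t\in[l,r]}R_\mu(t)\}$.

**Lemma A.2.** *Every policy $\mu$ has a stable garbling $\nu$ with $\langle v,\nu\rangle\ge\theta_\mu$.*

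*Proof.* If $\theta_\mu=1$, take $\nu=\delta_p$. Indeed $v(p)=A(p)\ge h_1(p)=1$.

Otherwise fix $t\in[l,r]$ with $R_\mu(t)=\theta_\mu>1$, and let $m=\mu([0,t])$. Then $m>0$. Also $m<1$, since otherwise $P_\mu(t)=t-p\le P(t)$. Let $y$ and $z$ be the conditional means of $\mu$ on $[0,t]$ and $(t,1]$. Then $y\le p$ and $m\,h_t(y)=\theta_\mu$.

We first show that $z>z^*$. The policies $\mu$ and $\mu^*$ have the same mean, and $P_\mu(t)>P(t)$. Therefore
$$p\Big(1-\frac tz\Big)\ge(1-m)(z-t)=\int(q-t)^+d\mu>\int(q-t)^+d\mu^*\ge\kappa(z^*-t)=p\Big(1-\frac t{z^*}\Big),$$
where the first step uses $(1-m)z\le p$.

Put $y'=\max\{y,y_0\}\in[y_0,p]$, and let $\nu$ be the policy on $\{y',z\}$. Then $\nu\preceq m\delta_y+(1-m)\delta_z\preceq\mu$, and $\nu(\{y'\})\ge m$. We have $A(y')\ge h_t(y)$, by definition if $y'=y$ and by (2) otherwise. As $v\ge0$, this gives $\langle v,\nu\rangle\ge m\,h_t(y)=\theta_\mu$.

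It remains to check stability. Since $w(y')<0$ and $z-y'\le1$, the chord of $w$ over $[y',z]$ has slope at least $w(z)\ge L(z^*-r)$. By (3) and concavity, it lies on or above $w$ on $[y',r]$. It does so on $[r,z]$ too, because $w$ is affine there. Apply Lemma 3.1(a). ∎

**Lemma A.3.** *Let $\varepsilon\ge0$. If an $\varepsilon$-outcome $\nu$ of $\mu$ has $\langle u,\nu\rangle>0$, then*
$$\frac1{r-l}\int_l^r\big(\theta_\mu-R_\mu(t)\big)\,dt\le\varepsilon .$$

*Proof.* The support of $\nu$ meets $I$, so it lies in $K$ by Corollary 3.2. With Lemma A.2,
$$\theta_\mu-\varepsilon\le\langle v,\nu\rangle\le\langle\varphi,\nu\rangle\le\langle\varphi,\mu\rangle=\frac1{r-l}\int_l^rR_\mu(t)\,dt .\qquad∎$$

**Proof of Theorem 4.1.** For (b), apply Lemma A.3 with $\varepsilon=0$. The integrand is continuous and nonnegative, so $P_\mu=\theta_\mu P$ on $[l,r]$.

Since $\mu^*$ has no mass in $[r,1)$, we have $P(r)+(1-r)P'(r-)=P(1)=1-p$. Convexity of $P_\mu$ then gives
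$$1-p=P_\mu(1)\ge P_\mu(r)+(1-r)P_\mu'(r-)=\theta_\mu(1-p).$$
So $\theta_\mu=1$. The second distributional derivative of $P_\mu$ is $\mu$, and hence $\mu|_I=\mu^*|_I=c\tau$.

For (a), part (b) shows that every implementable policy earns 0 or 1. By Lemma A.1, $\mu^*$ earns 1. The consumer has Shannon costs by Remark 3.3. ∎

**Proof of Corollary 4.2.** Let $\tau$ have exactly $k$ atoms and no other mass. Then $P$ is piecewise affine, and $t\mapsto(t-q)/P(t)$ is monotone on each piece. So $A$ is the maximum of $h_t$ over the $k+2$ points of $\{b,1\}\cup\operatorname{supp}\tau$. Make two changes to the construction.

- Let $\varphi$ be the average of $h_t$ over the midpoints of the $k+1$ components of $I\setminus\operatorname{supp}\tau$, and define $v$ from this $\varphi$.
- On $[q_L,q_H]$, replace $w$ by its linear interpolation at $q_L$, $\gamma$, $q_H$ and the breakpoints of $A$ in $(\gamma,q_H)$.

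The new $w$ is still negative on $(q_L,q_H)$, is concave on $[\gamma,r]$, and satisfies (3). So Lemma A.2 is unchanged. In Lemma A.1, the support points in $(\gamma,q_H)$ now lie in one affine piece of $w$. On that piece $A$ equals a single $h_t$, which is all the proof needs.

Suppose an outcome of $\mu$ earns a positive payoff. The proof of Lemma A.3 shows that $\theta_\mu P-P_\mu$ vanishes at each midpoint. This function is nonnegative and concave on each component, so it vanishes on $[l,r]$. The proof of Theorem 4.1 now gives $\mu|_I=c\tau$ and $V=1$.

Finally, $u,v,w$ are continuous, and affine on each cell of a common partition into $O(k)$ intervals. Give the receiver one action per cell, optimal exactly on that cell. Define the other players' payoffs from that action by their affine pieces. By continuity, the receiver's tie-breaking is irrelevant. ∎

### From Section 5: A Tolerant Filter

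**Coarsening a policy.** Let $\mu$ be a stable two-state policy with support $S$. Partition the convex hull of $S$ into finitely many intervals. For a cell of positive mass with conditional mean $x$, let $x^-\le x\le x^+$ be the nearest points of $S$ on either side. Both belong to the cell. Replace the cell's measure by the measure on $\{x^-,x^+\}$ with the same mass and mean. Call the resulting policy $\nu$.

A convex function lies above its secant through $x^-,x^+$ outside $(x^-,x^+)$, and $\mu$ has no mass inside. If $x^-=x^+$, Jensen's inequality applies instead. Hence $\nu\preceq\mu$. By Lemma 3.1(b,c), every policy supported in $S$ is stable, including $\nu$.

**Proof of Theorem 5.1.** (a) We claim that $v$ satisfies the convexity inequality on $S$. Suppose it fails at points $q<q'<q''$ of $S$. Pool small masses near $q$ and $q''$ into a message with belief exactly $q'$. The result is supported in $S$, so it is stable, and by continuity the filter strictly prefers it. This contradicts implementability.

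So the interpolation $\psi$ of $v|_S$ is convex and 1-Lipschitz. For $1\le j<k$, cut the convex hull of $S$ at $j/k$ and at the point where the slope of $\psi$ first reaches $-1+2j/k$, whenever these points lie in it. This gives fewer than $2k$ cells, so the coarsening $\nu$ uses $4k$ signals.

Each cell has length at most $1/k$, and the slope of $\psi$ varies by at most $2/k$ in its interior. Thus on each cell there is an affine $\ell$ with $0\le\psi-\ell\le2/k^2$. Coarsening preserves each cell's mass and mean, so
$$\langle v,\nu\rangle\ge\langle v,\mu\rangle-2/k^2,\qquad\langle u,\nu\rangle\ge\langle u,\mu\rangle-1/k .$$
Every stable garbling of $\nu$ is a stable garbling of $\mu$, and gives the filter at most $\langle v,\mu\rangle$. So $\nu$ is a $(2/k^2)$-outcome of itself.

(b) Let $E=\theta_\mu P-P_\mu$, which is nonnegative on $I$. Since $P\le1$, Lemma A.3 gives $\int_IE\le\varepsilon(r-l)$.

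The atoms of $\mu$ cut $I$ into at most $k+1$ intervals. On each of them $E$ is quadratic, with $E''\ge c/(r-l)$. On such an interval, of length $\delta$ and midpoint $x$,
$$\int E=\delta E(x)+\frac{E''\delta^3}{24}\ge\frac{c\,\delta^3}{24(r-l)} .$$
The cubes of the lengths sum to at least $(r-l)^3/(k+1)^2$. The bound follows. ∎

**Proof of Proposition 5.2.** Let $\nu_k$ be a coarsening of $\mu$ with cells of length at most $1/k$. Then $\nu_k\to\mu$ weakly. Let $\nu_k'$ be any outcome of $\nu_k$. As $\nu_k$ is stable, $\langle v,\nu'_k\rangle\ge\langle v,\nu_k\rangle$. By Lemma 3.1(d), each limit point of $(\nu_k')$ is a stable garbling of $\mu$ that gives the filter at least $\langle v,\mu\rangle$. By uniqueness it equals $\mu$. Hence $\langle u,\nu'_k\rangle\to\langle u,\mu\rangle$. ∎

### From Section 6: Three States

**Proof of Proposition 6.2.** Write a belief as $(x,s)$, meaning the probability vector $\big((1-s)(1-x),\,(1-s)x,\,s\big)$. Let $*$ denote the belief with $s=1$. The prior is $(x,s)=(1/2,2/3)$. Define
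$$F(x,s)=\begin{cases}x^2,& s\le1/4,\\ x^2+f(x,s),& s\in J,\\ -1,& s\ge3/4,\end{cases}$$
and interpolate linearly in $s$ on the two remaining intervals. Then $F\ge-1$, and $F$ is convex in $x$. Let
$$u=3(1-4s)^+,\qquad v=(1-s)F(x,s),\qquad w=-\min\big\{((s-\tfrac14)^+)^2,\ 1-s\big\}.$$
These are continuous on the simplex, and the claims about semialgebraic descriptions are immediate. Since $0\le u\le3(1-s)$, we have $0\le V\le1$.

The function $w$ depends only on $s$. It vanishes when $s\le1/4$ or $s=1$, and is negative elsewhere. It is concave on $[0,3/4]$, and strictly concave on $[1/4,3/4]$.

*If $f$ is solvable, then $V=1$.* Let $\tau$ be a solution. Let $\mu$ put mass $2/3$ on $*$, and mass $1/3$ on beliefs $(x,0)$ with $x\sim\tau$. It is stable because $w\le0=\langle w,\mu\rangle$. Also $\langle u,\mu\rangle=1$ and $\langle v,\mu\rangle=\frac13\int x^2d\tau$.

Let $\nu\preceq\mu$ be stable, and consider its support points with $s\le3/4$. By Lemma 3.1(b), either all of them have $s\le1/4$, or they share one value $s_0\in(1/4,3/4]$. In the first case put $s_0=0$. In both cases, since $F=-1$ for $s\ge3/4$,
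$$v\le\Psi:=(1-s)F(x,s_0)\qquad\text{on }\operatorname{supp}\nu .$$
The function $\Psi$ is the perspective of a convex function, so it is convex in the belief. Therefore
$$\langle v,\nu\rangle\le\langle\Psi,\nu\rangle\le\langle\Psi,\mu\rangle=\tfrac13\int F(x,s_0)\,d\tau\le\tfrac13\int x^2\,d\tau .$$
The last step holds because $F(\cdot,s_0)$ is a convex combination of $x^2$, $-1$, and some $x^2+f(x,s)$ with $s\in J$. So $\mu$ is implementable.

*If $V>0$, then $f$ is solvable.* Let $\mu$ be implementable with $\langle u,\mu\rangle>0$. Its support has a point with $s<1/4$, and $w$ vanishes near that point. By Corollary 3.2, $\mu$ is carried by $\{s\le1/4\}\cup\{*\}$. Let $\tau$ be the distribution of $x$ under the measure $3(1-s)\,d\mu$. It is a probability measure with mean $1/2$, and $\langle v,\mu\rangle=\frac13\int x^2d\tau$.

Fix $s_0\in J$. Merge each message $(x,s)$ with $s\le1/4$, of mass $d\mu$, with mass $\frac{s_0-s}{1-s_0}\,d\mu$ of the message $*$. The merged message has belief $(x,s_0)$ and mass $\frac{1-s}{1-s_0}\,d\mu$. The merged messages have total mass $\frac1{3(1-s_0)}\le1$, so the atom at $*$ is large enough. Call the resulting garbling $\nu$.

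The ratio $w(s)/(1-s)$ is nonincreasing. So the affine function $(1-s)\,w(s_0)/(1-s_0)$ is at least $w$ for $s\ge s_0$, with equality at $s_0$ and at 1. By Lemma 3.1(a), $\nu$ is stable. Implementability of $\mu$ now gives
$$0\ge\langle v,\nu\rangle-\langle v,\mu\rangle=\tfrac13\int f(x,s_0)\,d\tau .\qquad∎$$

**Proof of Proposition 6.3.** We use the following theorem of Conway (1972). Given a positive integer $n_0$ and a self-map $T$ of the positive integers with $T(n)/n$ periodic, it is undecidable whether the orbit $O$ of $n_0$ contains 1. Such a map is specified by positive integers $M,a_i,b_i$ with
$$T(Mj+i)=a_ij+b_i\qquad(1\le i\le M,\ \ j=0,1,2,\dots).$$
Let $C=\max\{M,a_1,\dots,a_M\}$.

*Step 1: inequalities on functions.* Consider functions $g,e:[1,\infty)\to\mathbb R$ such that, for all real $z\ge0$ and all $i$,
$$\begin{gathered}g(n_0)\ge1,\qquad g(1)\le0,\qquad e(1)\le0,\\ e(z+2)\le e(z+1),\qquad g(Mz+i)\le g(a_iz+b_i)+e(z+1).\end{gathered}\tag{4}$$
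Any solution has $e\le0$ on the positive integers. So $g(n)\le g(T(n))$ for all $n$, and $g\ge1$ on $O$. Hence (4) has no solution if $1\in O$.

Suppose $1\notin O$. Fix a smooth $B:\mathbb R\to[0,1]$ that is supported in $(-1/2,1/2)$ and equals 1 on $[-1/4,1/4]$. Fix a smooth $\eta:\mathbb R\to[0,1]$ that is 0 on $(-\infty,1/2]$ and 1 on $[1,\infty)$. Put
$$g(y)=\sum_{n\in O}B(y-n),\qquad e(y)=\eta(y)\Big(1-\sum_{n\in\mathbb Z}B\big(2C(y-n)\big)\Big).\tag{5}$$
Both take values in $[0,1]$, and the first four conditions of (4) are immediate. For the last, there are two cases.

- If $z$ is at distance at least $1/(4C)$ from the integers, then $e(z+1)=1$, which suffices.
- Otherwise, let $j\ge0$ be the nearest integer to $z$. The function $g$ is constant within distance $1/4$ of each integer, and $T(O)\subseteq O$. So $g(Mz+i)=g(Mj+i)\le g(a_ij+b_i)=g(a_iz+b_i)$.

The functions (5) are smooth and vanish for $y\le1/2$. Their derivatives of order at most 3 are $O(C^3)$, with an absolute implied constant.

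*Step 2: storing functions in a measure.* Let
$$\Phi_t(x)=\tfrac12\big((x-t)^+\big)^2-\tfrac16(1-t)^3,$$
so that $\int_0^1\Phi_t\,dx=0$ for $t\in[0,1]$. Let $N=N_0C^3$, where $N_0$ is an absolute integer constant fixed below. For a probability measure $\tau$ on $[0,1]$ and $y\ge1$, put
$$g_\tau(y)=Ny^6\int\Phi_{\frac14+\frac1{8y}}\,d\tau,\qquad e_\tau(y)=Ny^6\int\Phi_{\frac58+\frac1{8y}}\,d\tau .$$
We show that the pair (5) has this form for some $\tau$ with mean $1/2$. Define $G$ on $[0,1]$ by
$$G\Big(\frac14+\frac1{8y}\Big)=\frac{g(y)}{Ny^6},\qquad G\Big(\frac58+\frac1{8y}\Big)=\frac{e(y)}{Ny^6}\qquad(y\ge1/2),$$
and $G=0$ outside $(1/4,1/2]\cup(5/8,7/8]$.

For $0<\xi\le2$ and $j\le3$, the $j$-th derivative of $\xi^6g(1/\xi)$ is $O(C^3\xi^{6-2j})$. The same holds for $e$. So $G$ is twice continuously differentiable and $G''$ is Lipschitz. If $N_0$ is large enough, $|G'''|\le1$ almost everywhere.

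Let $\tau$ have density $1-G'''$. Since $G$ vanishes near 0 and 1, integration by parts shows that $\tau$ has mass 1 and mean $1/2$, and that
$$\int\Phi_t\,d\tau=-\frac12\int_t^1(x-t)^2G'''(x)\,dx=G(t).$$
Hence $g_\tau=g$ and $e_\tau=e$ on $[1,\infty)$. Together with Step 1, this shows that $1\notin O$ if and only if $(g_\tau,e_\tau)$ satisfies (4) for some $\tau$ with mean $1/2$.

*Step 3: one admissible function.* Substitute $g_\tau,e_\tau$ into (4). Each of the $M+4$ conditions then says that the $\tau$-integral of an explicit function is nonpositive.

In the conditions that involve $z$, put $\zeta=1/(z+1)\in(0,1]$ and multiply by $\zeta^6$. Every argument has the form $y=az+b$ with positive integers $a,b$. So
$$\zeta y=a(1-\zeta)+b\zeta\ge1,\qquad \frac1y=\frac{\zeta}{a(1-\zeta)+b\zeta}.$$
Each integrand therefore extends to a continuous semialgebraic function of $(x,\zeta)\in[0,1]^2$. The inequality at $\zeta=0$ follows from the others by continuity. The three remaining integrands are constant in $\zeta$. Every integrand is bounded and has an $x$-derivative that is Lipschitz in $x$, with computable constants uniform in $\zeta$.

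Place the $M+4$ families on disjoint closed subintervals of $J$ with rational endpoints, the first starting at $1/3$ and the last ending at $2/3$. Interpolate linearly across the gaps. This only adds convex combinations of existing inequalities. Finally, multiply by a small positive rational, so that the resulting $f$ has $|f|\le1$ and $\partial_xf$ is 2-Lipschitz in $x$. Then $f$ is admissible, semialgebraic and computable from $(T,n_0)$. It is solvable exactly when $1\notin O$. ∎

**Proof of Theorem 6.1.** By Proposition 6.2, such an algorithm would decide solvability. This contradicts Proposition 6.3. ∎
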